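\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\init}{\operatorname{init}}
\newcommand{\step}{\operatorname{step}}
\newcommand{\zero}{\operatorname{zero}}
\newcommand{\new}{\mathsf{new}}
\newcommand{\old}{\mathsf{old}}
\newcommand{\M}{\mathcal M}
\def\ra{\rightarrow}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Undecidable properties of subquasivariety lattices]{Undecidable properties of subquasivariety lattices of finite algebras}
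\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that it is undecidable whether a finite algebra generates a
Q-universal quasivariety, and whether the quasivariety it generates has
finitely many subquasivarieties. From a counter machine we compute a finite
algebra with one binary and one unary operation. If the machine runs forever,
its subquasivariety lattice is a three-element chain; if the machine halts,
its quasivariety is Q-universal. Hence countability of the lattice,
distributivity, and satisfaction of a nontrivial lattice identity are
undecidable as well. The number three cannot be lowered. In logical terms, no
algorithm decides whether the logic of a finite matrix has finite degree of
maximality.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The subquasivarieties of a quasivariety $\mathcal K$ form a complete lattice
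$\Lambda^q(\mathcal K)$. The problem of describing such lattices goes back to
Birkhoff and Maltsev (see the survey~\cite{AADK04}), and it is hard already
when $\mathcal K=Q(\alg A)$ is generated by a finite algebra of finite
signature. We then write $\Lambda^q(\alg A)$ for the lattice. It may be
finite, but it may also be as complicated as possible. Following
Sapir~\cite{Sap85}, one calls $\mathcal K$ \emph{Q-universal} when, for each
quasivariety $\mathcal R$ of finite signature, some sublattice of
$\Lambda^q(\mathcal K)$ maps homomorphically onto $\Lambda^q(\mathcal R)$.
In that case $\Lambda^q(\mathcal K)$ has the size of the continuum and
generates the variety of all lattices.

Much work has gone into finding out what happens for particular algebras.
Sapir's first example of Q-universality came from semigroups, Adams and
Dziobiak~\cite{AD94} gave a widely applicable sufficient condition, and
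Hyndman and Nation~\cite{HN18} developed general methods for locally finite
quasivarieties. Logicians met the same phenomenon when counting the
strengthenings of a finite-valued logic: Tokarz~\cite{Tok76} refuted the
conjecture that there are always finitely many, and Dziobiak~\cite{Dzi79} found
a finite matrix with continuum many. Recently, Kowalski and
S\l omczy\'nska~\cite{KS26} proved that Hilbert algebras with zero, unlike
several closely related varieties, have a completely distributive
subquasivariety lattice and so are not Q-universal.

This leaves the question whether one can tell from the operation tables of
$\alg A$ which of these behaviours occurs. Is there an algorithm deciding
whether $\Lambda^q(\alg A)$ is finite, or whether $Q(\alg A)$ is Q-universal?
Admissibility and structural completeness are decidable for finitely generated
quasivarieties (see~\cite{MR13}), so one might hope that there is. We know of
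no earlier answer to either question, and we show that both answers are
negative. To a counter machine $\M$ we assign a finite algebra $\alg A_\M$.

Our first main result, in Section~\ref{sec:three}, says that if $\M$ does not
halt, then $\Lambda^q(\alg A_\M)$ is a three-element chain. The second, in
Section~\ref{sec:universal}, says that if $\M$ halts, then $Q(\alg A_\M)$ is
Q-universal. Every property that separates these two extremes is therefore
undecidable. In Section~\ref{sec:undecidable} we reduce the signature to one
binary and one unary symbol, show that the number three is optimal, and
translate the results to logic.

The proof uses two ideas. The
first, which also appears in~\cite{KS26}, is to control a subquasivariety lattice by writing each algebra as a
subdirect product of its own retracts. The second, taken from~\cite{KS26}, is that Hilbert implication
only deletes points, so that every hereditary family of sets is closed under
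it, and the maximal members of the family can be chosen at will. Here the
machine decides which idea applies. If it runs forever, its computation
supplies the elements needed for the retractions. If it halts, a hereditary
family can omit those elements, and its maximal members can be used to make
the algebra rigid. The encoding of computations follows McKenzie~\cite{McK96a}
and Mar\'oti~\cite{Mar07}; see Section~\ref{subsec:comparison}.

\section{Preliminaries}\label{sec:prelim}

All signatures are finite and all algebras are nonempty. For background on
quasivarieties we refer to~\cite{HN18}.

\subsection{Quasivarieties}
We use the class operators $I$, $S$, $P$ in the standard way. If $\alg A$ is
finite, then $Q(\alg A)=ISP(\alg A)$ is locally finite. Its subquasivarieties
are those $ISP$-closed subclasses which contain an algebra whenever they
contain all its finite subalgebras. A homomorphism $h\colon\alg B\to\alg C$ is
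a \emph{retraction}, and $\alg C$ a \emph{retract} of $\alg B$, if $h$ has a
right inverse which is a homomorphism. If $\alg B$ is a subdirect product of a
family of its retracts, then $\alg B$ and this family have the same
$ISP$-closure (cf.~\cite[Lemma~2.7]{KS26}). We will need the following criterion.

\begin{theorem}[Adams and Dziobiak~\cite{AD94}]\label{thm:AD}
Let a quasivariety $\mathcal K$ contain finite algebras $\alg B_F$, indexed
by the finite subsets $F$ of a countably infinite set, such that:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\alg B_\emptyset$ is trivial;
\item if $F=E_1\cup E_2$, then $\alg B_F\in Q(\alg B_{E_1},\alg B_{E_2})$;
\item if $F\neq\emptyset$ and $\alg B_F\in Q(\alg B_E)$, then $F=E$;
\item if $\alg B_F$ embeds into $\alg C_1\times\alg C_2$, where $\alg C_1$ and
$\alg C_2$ are finite members of the quasivariety generated by all the
$\alg B_E$, then $F=E_1\cup E_2$ for some $E_1,E_2$ with
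$\alg B_{E_1}\in Q(\alg C_1)$ and $\alg B_{E_2}\in Q(\alg C_2)$.
\end{enumerate}
Then $\mathcal K$ is Q-universal.
\end{theorem}

\subsection{Algebras of partial functions}\label{subsec:partial}
Our algebra $\alg A$ will have a constant, written $\emptyset$, which forms a
one-element subalgebra. We read it as `undefined' and view $b\in A^X$ as a
partial function with domain $\dom b=\{i\in X:b(i)\neq\emptyset\}$. The
\emph{values} of $b$ are the elements $b(i)$ for $i\in\dom b$, and $b$ is
\emph{total} if $\dom b=X$. For $a\in A$ and $S\subseteq X$ let $a_S$ be equal
to $a$ on $S$ and to $\emptyset$ elsewhere. If $S$ is nonempty, then
$a\mapsto a_S$ embeds $\alg A$ into $\alg A^X$.

Some elements of $A$ will be called letters. On partial functions whose values
are letters, identified with their graphs, we will have the operation
$b\ra b'=b'\setminus b$. This is the implication of the algebra of antichains
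of a discrete poset. As in~\cite[Lemma~2.1]{KS26}, it preserves any family
that is \emph{hereditary}, that is, closed under subsets.

\subsection{Counter machines}
A \emph{counter machine} $\M$ has two counters and a finite set of states,
including an initial state $q_0$ and a halting state. Each nonhalting state
carries one instruction, of one of the following forms, where $r\in\{1,2\}$.
\begin{itemize}
\item $\mathrm{inc}(r,q')$: add $1$ to counter $r$ and go to $q'$.
\item $\mathrm{dec}(r,q',q'')$: if counter $r$ is positive, subtract $1$ from
it and go to $q'$; otherwise go to $q''$.
\end{itemize}
The machine starts in $q_0$ with both counters at zero. Whether it halts is a
$\Sigma^0_1$-complete problem~\cite{Min67}. We assume throughout that an
infinite run contains infinitely many increments. This is arranged by
prefixing each instruction with an increment and a decrement of counter~$1$.

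We simulate $\M$ with $k$ cells, none of which can be reused. A
\emph{$k$-position} is a pair $(q,f)$, where $q$ is a state and
$f\colon\{1,\dots,k\}\to\{\new,\old,1,2\}$. In the \emph{initial} position
$q=q_0$ and $f$ is constantly $\new$. The \emph{moves} from $(q,f)$ are these.
\begin{itemize}
\item If $q$ carries $\mathrm{inc}(r,q')$, change one value $\new$ of $f$ to
$r$ and go to $q'$.
\item If $q$ carries $\mathrm{dec}(r,q',q'')$, change one value $r$ of $f$ to
$\old$ and go to $q'$.
\item If $q$ carries $\mathrm{dec}(r,q',q'')$ and $f$ omits $r$, go to $(q'',f)$.
\end{itemize}
A position is \emph{reachable} if it arises from the initial one by a sequence
of moves, and \emph{exhausted} if $f$ omits $\new$.

\begin{lemma}\label{lem:positions}
If $\M$ does not halt, then for every $k$ some reachable $k$-position is
exhausted. If $\M$ halts and $k$ exceeds the number of increments in its run,
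then no reachable $k$-position is exhausted.
\end{lemma}

\begin{proof}
Let $(q,f)$ be reached in $n$ moves. By induction, after $n$ steps $\M$ is in
state $q$ with counters $|f^{-1}(1)|$ and $|f^{-1}(2)|$, and it has performed
$k-|f^{-1}(\new)|$ increments. This gives the second claim. The first follows
because a move is available from every position that is neither exhausted nor
in the halting state.
\end{proof}

\subsection{Networks}
A \emph{network} is a set divided into four \emph{sorts}, called
\emph{vertices}, \emph{entries}, \emph{edges} and \emph{exits}, together with
four maps into the vertices: $\alpha$ defined on entries, $\sigma$ and $\tau$
defined on edges, and $\omega$ defined on exits. Entries, edges and exits are
\emph{links}. A \emph{route} is a sequence $(e_0,\dots,e_{k+1})$, with
$k\geq0$, such that for some $v_0,\dots,v_k$ we have
\begin{equation}\label{eq:route}
 \alpha(e_0)=v_0,\qquad
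 \sigma(e_p)=v_{p-1},\quad \tau(e_p)=v_p\quad(1\leq p\leq k),\qquad
 \omega(e_{k+1})=v_k.
\end{equation}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[>=stealth,every node/.style={font=\small}]
\foreach \s/\n in {0/G,5.5/D}{
 \begin{scope}[xshift=\s cm]
 \node[circle,draw,inner sep=2pt] (\n0) at (0,0) {$0$};
 \node[circle,draw,inner sep=2pt] (\n1) at (2,0) {$1$};
 \draw[->] (\n0) -- node[above] {$01$} (\n1);
 \path (\n0) edge[loop above] node {$00$} (\n0);
 \path (\n1) edge[loop above] node {$11$} (\n1);
 \node at (-1,0) {$\n$};
 \end{scope}}
\draw[->] (0,-.9) node[below] {entry} -- (G0);
\draw[->] (G1) -- (2,-.9) node[below] {exit};
\draw[->] (D0) -- (5.5,-.9) node[below] {exit};
\draw[->] (7.5,-.9) node[below] {entry} -- (D1);
\end{tikzpicture}
\caption{The networks $G$ and $D$.}
\label{fig:networks}
\end{figure}

The networks $G$ and $D$ of Figure~\ref{fig:networks} both have vertices
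$0,1$, one entry, one exit, and edges $00,01,11$, where $\sigma(xy)=x$ and
$\tau(xy)=y$. In $G$ the value of $\alpha$ is $0$ and the value of $\omega$ is
$1$; in $D$ it is the other way round. Every route in $G$ uses the edge $01$
exactly once. There are no routes in $D$, and hence none in the product
$G\times D$, formed sort by sort. For a link $c$ of $G$ let $\hat c$ be the
entry, the edge $00$, or the exit of $D$, whichever has the same sort as $c$.

\section{Three subquasivarieties}\label{sec:three}

Fix a counter machine $\M$. Nothing is assumed about its halting unless we say so.

\subsection{The algebras $\alg A$ and $\alg J$}
Let $H_1$ and $H_2$ be two copies of $G\times D$. The set $\Sigma$ of
\emph{letters} consists of two symbols $+,-$ and of all pairs $(q,s)$, where
$q$ is a state and $s\in\{\new,\old,1,2\}$. The letters $(q,s)$ with
$s\neq\new$ are called \emph{spent}. Put
\[
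 A\deq\{\emptyset\}\cup
 \bigl((\Sigma\uplus G\uplus H_1\uplus H_2\uplus D)\times\mathbb Z_2\bigr).
\]
We write $a^\varepsilon$ for $(a,\varepsilon)$ and call $\varepsilon$ its
\emph{colour}. We say that $a^\varepsilon$ is a letter, is a vertex, lies in
$G$, and so on, when this is true of $a$. Let $J$ be the set of elements of
$A$, including $\emptyset$, that do not lie in $G$.

Define $\lambda\colon A\to A$ by $\lambda((c,d)^\varepsilon)=c^\varepsilon$
for $(c,d)$ in $H_1$ or $H_2$, and $\lambda(x)=x$ for all other $x$. We call
$\lambda(x)$ the \emph{label} of $x$. The \emph{bit} of a vertex outside $G$
is the vertex of $D$ that it determines: itself in $D$, and its second
coordinate in $H_1$ or $H_2$.

\begin{defn}\label{def:A}
The algebra $\alg A=\alg A_\M$ has universe $A$, the constant $\emptyset$, and
the following operations. Each returns $\emptyset$ in all cases not listed.
\begin{enumerate}[label=(O\arabic*)]
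\item $x\ra y=y$ if $y$ is a letter and $x\neq y$.
\item For each label $\ell\neq\emptyset$ and each $a\in J$, we have
$\gamma_{\ell,a}(x)=a$ if $\lambda(x)=\ell$.
\item The operations $\alpha,\sigma,\tau,\omega$ act as in the networks
$G,H_1,H_2,D$ and preserve colour. The \emph{flip} is given by
$\ov{a^\varepsilon}=a^{\varepsilon+1}$.
\item The operations $\init$, $\zero$ and $\step$ give their result the colour
of the first argument, and otherwise ignore colours. We put
$\init(x)=(q_0,\new)$ if $\lambda(x)$ is the entry of $G$, and
$\zero((q,s))=(q'',s)$ if $q$ carries $\mathrm{dec}(r,q',q'')$ and $s\neq r$.
If $q$ carries $\mathrm{inc}(r,q')$ or $\mathrm{dec}(r,q',q'')$, and
$\lambda(x)$ is an edge $e$ of $G$, then
\[
 \step((q,s),x)=\begin{cases}
 (q',s)&\text{if }e\neq01,\\
 (q',r)&\text{if }e=01,\ s=\new,\text{ and the instruction is inc},\\
 (q',\old)&\text{if }e=01,\ s=r,\text{ and the instruction is dec}.
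 \end{cases}
\]
\item For each link $c$ of $G$ there is a binary operation $u_c$. If $x$ is a
vertex of colour $\varepsilon$, then
\[
 u_c(x,m)=\begin{cases}
 \hat c^{\,\varepsilon}\ \text{ in }D&\text{if $x$ lies in $D$ or $m$ is not a spent letter},\\
 c^0\ \text{ in }G&\text{if $x$ lies in $G$, $m$ is spent, and $\varepsilon=0$},\\
 (c,\hat c)^0\ \text{ in }H_\kappa&\text{if $x$ lies in $H_\kappa$, $m$ is spent, and $\varepsilon=0$}.
 \end{cases}
\]
The first case includes $m=\emptyset$.
\end{enumerate}
\end{defn}

The \emph{main argument} of $\ra$ is the second one; for all other operations
it is the first. By inspection, a result is $\emptyset$ whenever the main
argument is, and it lies in $G$ only if the main argument does. In particular,
$J$ is the universe of a subalgebra $\alg J$. Since there are no routes in
$H_1$, $H_2$ or $D$, the quasiequation
\begin{equation}\label{eq:quasi}
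 \alpha(x)=\sigma(y)\ \ \&\ \ \tau(y)=\omega(z)
 \quad\Rightarrow\quad\alpha(x)=\emptyset
\end{equation}
holds in $\alg J$. It fails in $\alg A$.

The algebra $\alg J$ will play the part that the two-element Boolean algebra
plays in~\cite{KS26}: it belongs to every nontrivial subquasivariety.

\begin{lemma}\label{lem:copy-J}
Let $\alg B\leq\alg A^X$, $b\in B$ and $j\in\dom b$. There is a set $S\ni j$
such that $a_S\in B$ for all $a\in J$.
\end{lemma}

\begin{proof}
Put $\ell=\lambda(b(j))$ and $S=\{i:\lambda(b(i))=\ell\}$. Then
$a_S=\gamma_{\ell,a}(b)$.
\end{proof}

\subsection{Computing along a route}
A \emph{route in} $\alg B\leq\alg A^X$ is a sequence $(e_0,\dots,e_{k+1})$ of
elements of $B$ satisfying~\eqref{eq:route} for some $v_0,\dots,v_k\in B$.
As $\dom\sigma(e)=\dom\tau(e)$ for every $e$, all the $v_p$ have the same
domain $S$, the \emph{domain of the route}. For $i\in S$ the elements $e_p(i)$
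form a route in one of the four networks, which can only be $G$. Hence
\begin{equation}\label{eq:in-G}
 \text{$e_p(i)$ and $v_p(i)$ lie in $G$ for all $i\in S$,}
\end{equation}
and there is exactly one $p\in\{1,\dots,k\}$ such that $e_p(i)$ is the edge
$01$. We denote it by $\cell(i)$. An element $m$ \emph{displays} a
$k$-position $(q,f)$ if for every $i\in S$ the value $m(i)$ is the letter
$(q,f(\cell(i)))$, in either colour.

\begin{lemma}\label{lem:simulation}
Consider a route with nonempty domain $S$. Then $\init(e_0)$ displays the
initial position. Moreover, if $m$ displays $(q,f)$, the following hold.
\begin{enumerate}
\item Each position obtained from $(q,f)$ by a move is displayed by one of
$\zero(m)$, $\step(m,e_1),\dots,\step(m,e_k)$.
\item If $\cell\colon S\to\{1,\dots,k\}$ is onto, then each of these elements
that is defined on all of $S$ displays a position obtained from $(q,f)$ by a move.
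\end{enumerate}
\end{lemma}

\begin{proof}
The claim about $\init$ is immediate. If $q$ is the halting state, there are
no moves and all the listed elements are undefined on $S$. Otherwise, at
points with $\cell(i)\neq p$ the element $\step(m,e_p)$ arises from $m$ by
changing the state to $q'$. At points with $\cell(i)=p$ it is defined exactly
when there is a move altering $f(p)$, and it records the outcome of that move.
Finally, $\zero(m)$ is defined at $i$ exactly when $q$ carries some
$\mathrm{dec}(r,q',q'')$ and $f(\cell(i))\neq r$, and it changes the state to
$q''$. Both claims follow.
\end{proof}

\begin{defn}\label{def:open}
A point $j\in X$ is \emph{open} for $\alg B\leq\alg A^X$ if there are
$x,m\in B$ such that $u_c(x,m)$ is defined at $j$ and has all its values in
$G$. By (O5), this condition does not depend on the link $c$.
\end{defn}

\begin{lemma}\label{lem:open}
If $j$ is open for $\alg B$, then the projection
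$\pi_j\colon\alg B\to\alg A$ is a retraction.
\end{lemma}

\begin{proof}
Take $x,m$ as in the definition and let $S$ be the common domain of the
elements $u_c(x,m)$. Then $(c^0)_S=u_c(x,m)\in B$ for every link $c$ of $G$.
Using (O3) we get $a_S\in B$ for all $a$ lying in $G$, and then using (O2) for
all $a\in J$. As $j\in S$, the embedding $a\mapsto a_S$ is a right inverse of
$\pi_j$.
\end{proof}

\begin{lemma}\label{lem:route-open}
If $\M$ does not halt, then every point $j$ in the domain of a route in
$\alg B$ is open for $\alg B$.
\end{lemma}

\begin{proof}
Let $S$ be the domain of the route. By Lemmas~\ref{lem:positions}
and~\ref{lem:simulation}(1), some $m\in B$ displays an exhausted position, so
$m(i)$ is spent for every $i\in S$. Let $x$ be whichever of $v_0$ and
$\ov{v_0}$ has colour $0$ at $j$. Its domain is $S$, and by~\eqref{eq:in-G} its
values are vertices of $G$. So $x$ and $m$ are as in Definition~\ref{def:open}.
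\end{proof}

\subsection{Decomposition into retracts}
It remains to deal with points that lie on no route. At such a point the
values in $G$ can be lifted to $G\times D$.

\begin{lemma}\label{lem:lifting}
Let $\alg B\leq\alg A^X$. Suppose that $j\in X$ is not open for $\alg B$ and
is not in the domain of any route in $\alg B$. Then for $\kappa=1,2$ there is a
homomorphism $h_\kappa\colon\alg B\to\alg J$ such that:
\begin{enumerate}
\item if $b(j)\in J$, then $h_\kappa(b)=b(j)$;
\item if $b(j)$ lies in $G$, then $h_\kappa(b)$ lies in $H_\kappa$ and has
label $b(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the least subset of $B$ that contains $\alpha(e)$ for all $e\in B$,
and contains $\tau(e)$ whenever it contains $\sigma(e)$. For $v\in B$ put
\[
 Z(v)\deq\{i\in X:v(i)\text{ is a vertex outside }G\}.
\]
Choose a point $i_Z$ in each nonempty $Z\subseteq X$, and define
\[
 \beta(v)\deq\begin{cases}
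 \text{the bit of }v(i_{Z(v)})&\text{if }Z(v)\neq\emptyset,\\
 1&\text{if }Z(v)=\emptyset\text{ and }v\in R,\\
 0&\text{if }Z(v)=\emptyset\text{ and }v\notin R.
 \end{cases}
\]
We claim that for all $e,v\in B$,
\begin{equation}\label{eq:beta}
\begin{gathered}
 \beta(\ov v)=\beta(v),\qquad \beta(\alpha(e))=1,\qquad
 \beta(\sigma(e))\leq\beta(\tau(e)),\\
 \beta(\omega(e))=0\quad\text{if $e(j)$ is an exit.}
\end{gathered}
\end{equation}
The flip changes neither $Z(v)$ nor bits. It also preserves $R$, since it
commutes with $\alpha,\sigma,\tau$. This gives the first statement. For the
others, note that $Z(\sigma(e))=Z(\tau(e))$. If the relevant set $Z$ is
nonempty, then $e(i_Z)$ is a link of the appropriate sort in $H_1$, $H_2$ or
$D$, and the statement holds by the definition of $D$. If $Z$ is empty, the
statements about $\alpha,\sigma,\tau$ hold by the definition of $R$. Finally,
if $e(j)$ is an exit, then $\omega(e)\notin R$, since otherwise $e$ would be
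the last term of a route whose domain contains $j$. This proves~\eqref{eq:beta}.

Define $h=h_\kappa$ by (1) when $b(j)\in J$. When $b(j)=c^\varepsilon$ with
$c\in G$, let $h(b)$ be the element $(c,d)^\varepsilon$ of $H_\kappa$, where
\[
 d=\begin{cases}
 \text{the vertex }\beta(b)&\text{if $c$ is a vertex},\\
 \text{the edge from $\beta(\sigma(b))$ to $\beta(\tau(b))$}&\text{if $c$ is an edge},\\
 \hat c&\text{if $c$ is the entry or the exit}.
 \end{cases}
\]
By~\eqref{eq:beta}, $h$ is well defined and preserves the operations in (O3).
The operations in (O1), (O2) and (O4) have results in $J$ that depend only on
the labels of the arguments. Since $h(b)$ and $b(j)$ have the same label, $h$
preserves these too.

Let now $b=u_c(x,m)$. Note that $h(m)$ is spent if and only if $m(j)$ is.
Unless $x(j)$ is a vertex of $G$ of colour $0$ and $m(j)$ is spent, inspection
of (O5) gives $u_c(h(x),h(m))=b(j)\in J$, and this equals $h(b)$. In the
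remaining case $b(j)=c^0$, and we must show that $h(b)=(c,\hat c)^0$. This is
clear if $c$ is the entry or the exit, so let $c$ be an edge. Since $j$ is not
open, $b$ has a value outside $G$. Hence $Z(\sigma(b))=Z(\tau(b))$ is nonempty.
Every value of $b$ outside $G$ is, up to colour, $\hat c$ or $(c,\hat c)$, where
$\hat c=00$. So $\beta(\sigma(b))=\beta(\tau(b))=0$, as required.
\end{proof}

The next result is our counterpart of the decomposition
in~\cite[Lemma~3.4]{KS26}.

\begin{prop}\label{prop:decomposition}
If $\M$ does not halt, then every nontrivial member of $Q(\alg A)$ is a
subdirect product of retracts, each isomorphic to $\alg J$ or to $\alg A$.
\end{prop}

\begin{proof}
Let $\alg B\leq\alg A^X$, and let $b,b'\in B$ differ at $j$. It suffices to
find a retraction onto $\alg J$ or $\alg A$ separating them. If $j$ is open,
take $\pi_j$ and use Lemma~\ref{lem:open}. Otherwise, by
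Lemma~\ref{lem:route-open}, the homomorphisms $h_1,h_2$ of
Lemma~\ref{lem:lifting} are available. At least one of $b,b'$ is defined at
$j$, so Lemma~\ref{lem:copy-J} gives an embedding $a\mapsto a_S$ of $\alg J$
into $\alg B$ with $j\in S$. It is a right inverse of both $h_1$ and $h_2$.

If $b(j)$ and $b'(j)$ both belong to $J$, or both lie in $G$, then $h_1$
separates $b$ from $b'$. If, say, only $b(j)$ lies in $G$, choose $\kappa$ so
that $b'(j)$ does not lie in $H_\kappa$. Then $h_\kappa$ separates them.
\end{proof}

\begin{theorem}\label{thm:three}
If $\M$ does not halt, then $\Lambda^q(\alg A_\M)$ is a three-element chain,
consisting of the trivial quasivariety, $Q(\alg J)$ and $Q(\alg A)$. There are
no other $ISP$-closed subclasses of $Q(\alg A)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:decomposition} and $\alg J\leq\alg A$, for every
nontrivial $\alg B\in Q(\alg A)$ the class $ISP(\alg B)$ equals $Q(\alg J)$ or
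$Q(\alg A)$. These two are distinct by~\eqref{eq:quasi}.
\end{proof}

\section{Q-universality}\label{sec:universal}

In this section we assume that $\M$ halts, and we fix a number $k$ greater
than the number of increments in its run. We construct algebras containing a
route with $k$ edges along which the cells are never exhausted.

\subsection{The algebras $\alg B_F$}
For a finite set $F\subseteq\{2,3,4,\dots\}$ let
\[
 X_F\deq\{(p,\varepsilon,n,z):1\leq p\leq k,\ \varepsilon\in\mathbb Z_2,\
 n\in F,\ 1\leq z\leq n\}.
\]
A \emph{selector} is a function $g$ on $F$ with $g(n)\in\{1,\dots,n\}$ for all
$n$. The following total elements of $A^{X_F}$ are called \emph{standard}. We
specify their values at $(p,\varepsilon,n,z)$; the colour is always $\varepsilon$.
\begin{itemize}
\item For $0\leq l\leq k$, the value of $v_l$ is the vertex $1$ of $G$ if
$p\leq l$, and the vertex $0$ otherwise.
\item The values of $e_0$ and $e_{k+1}$ are the entry and the exit of $G$. For
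$1\leq l\leq k$, the value of $e_l$ is the edge $11$, $01$ or $00$ of $G$,
according as $p<l$, $p=l$ or $p>l$.
\item For a reachable $k$-position $(q,f)$, the value of $m_{q,f}$ is $(q,f(p))$.
\item For a selector $g$, the value of $w_g$ is $+$ if $z=g(n)$, and $-$ otherwise.
\end{itemize}
Thus $(e_0,\dots,e_{k+1})$ is a route with domain $X_F$, and
$\cell(p,\varepsilon,n,z)=p$.

Let $\alg B_F$ be the subalgebra of $\alg A^{X_F}$ generated by
$e_0,\dots,e_{k+1}$ and all the $w_g$. For $E\subseteq F$, restriction to $X_E$
maps the generators of $\alg B_F$ onto those of $\alg B_E$. Hence it is a
homomorphism onto $\alg B_E$; we denote its kernel by $\theta_E$.

Call $b\in A^{X_F}$ \emph{aligned} if the colour of $b(p,\varepsilon,n,z)$ is
$\varepsilon$ throughout $\dom b$, or is $\varepsilon+1$ throughout $\dom b$.

\begin{lemma}\label{lem:selection}
Let $F\neq\emptyset$. Every $b\in B_F$ is aligned and is of one of the
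following types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b$ or $\ov b$ is standard;
\item $b$ is not total and has no values in $G$;
\item $b$ has a value in $D$, and all its values are network elements of the same sort.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the set of all aligned elements of these types. It contains the
generators and the constant, so it suffices to show that it is closed under the
operations.

If $x$ is aligned, then the coordinate $\varepsilon$ is constant on the domain
of $\gamma_{\ell,a}(x)$. So this element is aligned and not total, and it is of
type (b). All other operations keep or flip the colour of the main argument,
so they preserve alignment. If the main argument is of type (b), so is the
result. We go through the remaining cases.

The result of $x\ra y$ is a subfunction of $y$ whose values are letters. So it
equals $y$ or is of type (b).

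The flip preserves each type. Each of $\alpha,\sigma,\tau,\omega$ takes an
element of type (a) or (c) to the empty function or to an element of the same type.

The results of $\init$, $\zero$ and $\step$ have only letters as values, so
they are of type (b) unless they are total. If a result is total, then all the
arguments are total and have no values in $D$, so they are of type (a). Up to
flips, the result is then $\init(e_0)$, $\zero(m_{q,f})$, or
$\step(m_{q,f},e_l)$ with $1\leq l\leq k$. Since $\cell$ is onto,
Lemma~\ref{lem:simulation} shows that it displays a reachable position. Being
aligned, it is of type (a).

Finally consider $u_c(x,m)$, where $x$ is of type (a) or (c). The result is
empty unless all values of $x$ are vertices, so assume that they are. All
values of the result have the sort of $c$, so it is enough to find one in $D$.
If $x$ is of type (c), we find it where $x$ has a value in $D$. If $x$ is of
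type (a), then $x$ is total, and we need a point at which $m$ is not a spent
letter. If there were none, $m$ would be of type (a), and so would be
$m_{q,f}$ or its flip for a reachable exhausted position. This contradicts
Lemma~\ref{lem:positions}.
\end{proof}

\begin{rem}
The letter-valued members of $C$ form a hereditary family containing every
aligned letter-valued function that is not total. Incorrect computations are
therefore present in $C$, but only as partial functions. Implication cannot
make them total, and this is why it can be added to the signature without
damaging the simulation. Its benefit is the next lemma.
\end{rem}

\subsection{Homomorphisms between the algebras $\alg B_F$}

\begin{lemma}\label{lem:coordinate}
Let $X$ be finite, let $\alg B\leq\alg A^X$, and let $h\colon\alg B\to\alg A$
be a nonconstant homomorphism. There is $j\in X$ such that
$\lambda(h(b))=\lambda(b(j))$ for all $b\in B$.
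\end{lemma}

\begin{proof}
Fix a letter $o\in A$. If $o_S\in B$, then $h(o_S)\in\{o,\emptyset\}$, because
$o_S=\gamma_{o,o}(o_S)$. Put
\[
 \mathcal S\deq\{S\subseteq X:o_S\in B\},\qquad
 \mathcal U\deq\{S\in\mathcal S:h(o_S)=o\}.
\]
Since $o_S\ra o_T=o_{T\setminus S}$, the family $\mathcal S$ is closed under
differences, and for $S,T\in\mathcal S$,
\begin{equation}\label{eq:U}
 T\setminus S\in\mathcal U\quad\Longleftrightarrow\quad
 T\in\mathcal U\text{ and }S\notin\mathcal U.
\end{equation}
Applying $h$ to $\gamma_{\ell,o}(b)$ shows that, for every $b\in B$ and every
label $\ell\neq\emptyset$,
\begin{equation}\label{eq:fibre}
 \lambda(h(b))=\ell\quad\Longleftrightarrow\quad
 \{i:\lambda(b(i))=\ell\}\in\mathcal U.
\end{equation}
As $h$ is nonconstant, $\mathcal U$ is nonempty. Take a minimal
$T\in\mathcal U$. It is nonempty since $h$ preserves the constant; pick $j\in T$.

Let $S\in\mathcal S$. If $S\notin\mathcal U$, then $T\setminus S\in\mathcal U$
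by~\eqref{eq:U}, so $S$ is disjoint from $T$ by minimality. If
$S\in\mathcal U$, then $T\setminus S\notin\mathcal U$, so by the previous
sentence $T\setminus S$ is disjoint from $T$, that is, $T\subseteq S$. Thus
$S\in\mathcal U$ if and only if $j\in S$, and~\eqref{eq:fibre} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $h\colon\alg B_F\to\alg B_E$ is a nonconstant homomorphism, then
$E\subseteq F$ and $\ker h=\theta_E$.
\end{lemma}

\begin{proof}
Both $E$ and $F$ are nonempty. Let $Y$ be the set of $i\in X_E$ for which
$\pi_i\circ h$ is nonconstant. Then $Y\neq\emptyset$, and every $h(b)$ is
undefined outside $Y$. Lemma~\ref{lem:coordinate} gives
$\varphi\colon Y\to X_F$ with
\begin{equation}\label{eq:phi}
 \lambda(h(b)(i))=\lambda(b(\varphi(i)))\qquad(b\in B_F,\ i\in Y).
\end{equation}
So $(h(e_0),\dots,h(e_{k+1}))$ is a route with domain $Y$. By~\eqref{eq:in-G},
$h(v_0)$ is a nonempty function with all values in $G$. By
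Lemma~\ref{lem:selection} it is of type (a), and hence $Y=X_E$.

Let $b$ be a generator of $\alg B_F$. By~\eqref{eq:phi}, $h(b)$ is total and has
no values in $D$, so it is of type (a). The values of $b$ and of $h(b)$ are
therefore their own labels, and~\eqref{eq:phi} says that $h(b)=b\circ\varphi$.
Both sides define homomorphisms, so $h(b)=b\circ\varphi$ for all $b\in B_F$.
It remains to show that $E\subseteq F$ and that the range of $\varphi$ is $X_E$.

The element $h(e_0)$ is $e_0$ or $\ov{e_0}$; put $\delta=0$ or $\delta=1$
accordingly. The elements $v_0,\dots,v_k$ and their flips are pairwise
distinct, so an edge-valued element of type (a) is determined by its image
under $\sigma$. By induction on $l\leq k$, we get $h(e_l)=e_l$ if $\delta=0$, and
$h(e_l)=\ov{e_l}$ if $\delta=1$. Looking at where $e_l$ takes the value $01$,
and at colours, we see that $\varphi$ preserves the first coordinate and adds
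$\delta$ to the second.

Now fix $p$, $\varepsilon$ and $n\in E$. For $1\leq z\leq n$ let $\psi(z)$ be
the pair formed by the last two coordinates of $\varphi(p,\varepsilon,n,z)$.
For every selector $g$ on $F$, the element $w_g\circ\varphi$ is of type (a), so
it is some $w_{g'}$ or its flip. Hence
\begin{equation}\label{eq:exactly-one}
 \text{there is exactly one $z$ such that $\psi(z)$ lies on the graph of $g$.}
\end{equation}
Let $z\neq z'$. If $\psi(z)$ and $\psi(z')$ were equal, or had different first
coordinates, then the graph of some selector would contain both, contrary
to~\eqref{eq:exactly-one}. So $\psi$ is an injection into
$\{n'\}\times\{1,\dots,n'\}$ for a single $n'\in F$. It is onto this set, since
otherwise some selector would avoid its range. Therefore $n=n'\in F$, and the
range of $\varphi$ on the points $(p,\varepsilon,n,z)$ consists of all the
points $(p,\varepsilon+\delta,n,z)$. Letting $p$, $\varepsilon$ and $n$ vary
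completes the proof.
\end{proof}

\begin{theorem}\label{thm:universal}
If $\M$ halts, then $Q(\alg A_\M)$ is Q-universal.
\end{theorem}

\begin{proof}
We check the conditions of Theorem~\ref{thm:AD}. On $\alg B_F$ we have
$\theta_{E_1}\cap\theta_{E_2}=\theta_{E_1\cup E_2}$, and $\theta_\emptyset$ is
the full relation. Moreover, $\theta_E$ is the identity relation only for
$E=F$. Indeed, if $n\in F\setminus E$, then as $n\geq2$ there are selectors
$g,g'$ differing just at $n$, and $\theta_E$ identifies $w_g$ with $w_{g'}$.

Condition (P1) holds as $X_\emptyset$ is empty, and (P2) holds as
$\alg B_F/\theta_E\cong\alg B_E$. For (P3), let $F\neq\emptyset$ and
$\alg B_F\in ISP(\alg B_E)$. The nonconstant homomorphisms
$\alg B_F\to\alg B_E$ separate points, and there is at least one. By
Lemma~\ref{lem:rigid}, $E\subseteq F$ and all of them have kernel $\theta_E$,
so $E=F$.

For (P4), let $(h_1,h_2)$ embed $\alg B_F$ into $\alg C_1\times\alg C_2$. Being
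finite, each $\alg C_t$ embeds into a finite product of algebras $\alg B_E$
(see~\cite[Lemma~2.8]{KS26}). By Lemma~\ref{lem:rigid}, $\ker h_t$ is an
intersection of congruences $\theta_E$, so $\ker h_t=\theta_{E_t}$ for some
$E_t\subseteq F$. Then $\alg B_{E_t}$ embeds into $\alg C_t$. Also
$\theta_{E_1\cup E_2}$ is the identity relation, whence $E_1\cup E_2=F$.
\end{proof}

\section{Undecidability}\label{sec:undecidable}

The signature of $\alg A_\M$ depends on $\M$. We remove this dependence by the
standard device of matrix powers (see~\cite{McK96c}). Adding dummy arguments,
regard the operations of $\alg A$, including the constant, as binary
operations $f_1,\dots,f_s$, and let $n=s+2$. For $\alg B\in Q(\alg A)$ define
$\alg B^\flat\deq(B^n;*,\Phi)$, where
\[
 x*y\deq(x_2,\dots,x_n,y_1),\qquad
 \Phi(x)\deq\bigl(x_1,x_2,f_1(x_1,x_2),\dots,f_s(x_1,x_2)\bigr).
\]

\begin{lemma}\label{lem:flat}
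The assignment $\alg B\mapsto\alg B^\flat$ induces an isomorphism between the
lattices of $ISP$-closed subclasses of $Q(\alg A)$ and of $Q(\alg A^\flat)$,
which restricts to $\Lambda^q(\alg A)\cong\Lambda^q(\alg A^\flat)$.
\end{lemma}

\begin{proof}
The term $x*x$ is a cyclic shift, and
$(\cdots((x*y^1)*y^2)\cdots)*y^n=(y^1_1,\dots,y^n_1)$. So every operation that
assembles a tuple from prescribed coordinates of its arguments is a term
operation. It follows that a subuniverse of $\alg B^\flat$ has the form $C^n$,
and that a homomorphism $\alg B^\flat\to\alg C^\flat$ applies one map $B\to C$
in every coordinate. Because of $\Phi$, the sets and maps that occur are exactly
the subuniverses and the homomorphisms. The construction also commutes with
products. Thus it is, up to isomorphism, a bijection from $ISP(\alg A)$ to
$ISP(\alg A^\flat)$ that preserves and reflects embeddings, products and
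finiteness. Both claims follow.
\end{proof}

Theorems~\ref{thm:three} and~\ref{thm:universal} now combine as follows.

\begin{theorem}\label{thm:main}
From a counter machine $\M$ one can compute a finite algebra
$\alg A^\flat_\M$, with one binary and one unary operation, such that:
\begin{enumerate}
\item if $\M$ does not halt, then $\Lambda^q(\alg A^\flat_\M)$ is a
three-element chain;
\item if $\M$ halts, then $Q(\alg A^\flat_\M)$ is Q-universal.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:undecidable}
Each of the following properties of a finite algebra $\alg C$ is undecidable,
even if $\alg C$ has just one binary and one unary operation:
\begin{enumerate}
\item $Q(\alg C)$ is Q-universal;
\item $\Lambda^q(\alg C)$ is finite;
\item $\Lambda^q(\alg C)$ is at most countable;
\item $\Lambda^q(\alg C)$ is distributive;
\item $\Lambda^q(\alg C)$ is completely distributive;
\item $\Lambda^q(\alg C)$ satisfies a nontrivial lattice identity.
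\end{enumerate}
\end{cor}

\begin{proof}
For $\alg C=\alg A^\flat_\M$, property (1) holds if and only if $\M$ halts, and
each of the others holds if and only if $\M$ does not halt.
\end{proof}

The chain in Theorem~\ref{thm:main} cannot be made shorter.

\begin{cor}\label{cor:sharp}
Fix $N\geq1$. The problem whether $|\Lambda^q(\alg C)|\leq N$, for a finite
algebra $\alg C$, is decidable if $N\leq2$ and $\Pi^0_1$-complete if $N\geq3$.
\end{cor}

\begin{proof}
Membership of a finite algebra in the quasivariety generated by finitely many
finite algebras is decidable, by listing homomorphisms. The case $N=1$ is
trivial. Every nontrivial quasivariety has a nontrivial two-generated member.
So $|\Lambda^q(\alg C)|\leq2$ if and only if $\alg C\in Q(\alg B)$ for all
nontrivial two-generated $\alg B\in Q(\alg C)$. These algebras can be listed,
as they are quotients of a computable finite free algebra.

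If there are $N+1$ distinct subquasivarieties, then finitely many finite
algebras suffice to distinguish them, and so there are $N+1$ distinct finitely
generated ones. Hence the problem is in $\Pi^0_1$. For $N\geq3$ it is
$\Pi^0_1$-hard by Theorem~\ref{thm:main}.
\end{proof}

\subsection{Logical reading}\label{subsec:logic}
The \emph{degree of maximality} of a logic is the number of structural
consequence relations in its language that extend it, counting the logic
itself and the inconsistent one (see~\cite{Tok76}). Let $\mathrm L_\M$ be the
logic of the finite matrix $(\alg A^\flat_\M,\Delta)$, where $\Delta$ is the set
of constant tuples. This way of turning a matrix power into a logic is due to
Moraschini and Raftery~\cite{MR19}.

The set $\Delta$ is defined by the equation $x*x=x$. The operations
$\rho_i(x,y)=(x_i,y_i,\dots,y_i)$ are term operations, and $x=y$ holds if and
only if $\rho_i(x,y)\in\Delta$ for all $i\leq n$. Hence $\mathrm L_\M$ is
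algebraizable~\cite{BP89}, with equivalent quasivariety $Q(\alg A^\flat_\M)$.
Its finitary extensions therefore correspond bijectively to the
subquasivarieties, and distinct extensions, finitary or not, determine distinct
$ISP$-closed subclasses (see~\cite[Chapter~3]{Fon16}). By
Theorems~\ref{thm:three} and~\ref{thm:universal} and Lemma~\ref{lem:flat}, the
degree of maximality of $\mathrm L_\M$ is $3$ if $\M$ does not halt, whereas
$\mathrm L_\M$ has $2^{\aleph_0}$ finitary extensions if $\M$ halts.

\begin{cor}\label{cor:logic}
It is undecidable whether the logic of a finite matrix has finite degree of
maximality, and whether it has finitely many extensions by finitary rules.
This holds already for algebraizable logics with one binary and one unary
connective.
\end{cor}

\subsection{Comparison with earlier undecidability results}\label{subsec:comparison}
Nurakunov~\cite{Nur12} and Schwidefsky~\cite{Sch15} exhibit lattices of
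quasivarieties whose sets of finite sublattices are not computable. Kravchenko,
Nurakunov and Schwidefsky~\cite{KNS19} find continuum many subquasivarieties
with undecidable quasiequational theories and undecidable finite membership
problems. In those results a quasivariety or class is fixed, and the
undecidable problem concerns its sublattices, laws or members. In ours the
generating finite algebra is the input, and the quasivariety it generates has
decidable theory and decidable finite membership.

Undecidability with a finite algebra as input was established for varieties by
McKenzie, for the residual bound~\cite{McK96a} and for the finite basis
problem~\cite{McK96b}. From his construction we borrow the use of coordinates
as memory cells, the absorbing element that records a failed step, and the
pattern $11,\dots,11,01,00,\dots,00$ of the generators $e_l$. Counter machines
were encoded in powers of finite algebras by Mar\'oti~\cite{Mar07} and later
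by Moore~\cite{Moo19}. McKenzie's residual bound theorem concerns large
subdirectly irreducible quotients of subpowers. These do not belong to the
quasivariety, whose relatively subdirectly irreducible members all embed into
the generator. Here the computation governs the existence of retractions
instead, and it is the machine that runs forever which yields the well-behaved
algebra.

Our argument concerns $Q(\alg A)$. It does not determine the subquasivarieties
of the variety generated by $\alg A$, and it does not apply to restricted
classes such as finite lattices or finite Heyting algebras, for which we leave
the decidability of Q-universality open.

\end{document}
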